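\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{{\mathbb E}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\L{{\mathcal L}}
\def\CH{{\mathcal H}}
\def\e{{\varepsilon}}
\def\x{{\mathbf x}}
\def\bA{{\mathbf A}}
\def\bE{{\mathbf E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimp}{dim_P}
\DeclareMathOperator{\dimbu}{\overline{dim}_B}

\begin{document}

\title[Dimensions of random covering sets]{Dimensions of random covering sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

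\begin{abstract}
Let $(A_n)_{n\in\N}$ be Lebesgue measurable subsets of a compact set in $\R^d$, and move them by diffeomorphisms depending on independent random parameters whose common law is not purely singular. We give a short proof of the theorem of Feng, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Suomala on the Hausdorff and packing dimensions of the set of points covered infinitely often, with no additional assumptions. Both lower bounds come from one second moment estimate, applied to two different kernels.
\end{abstract}

\maketitle

\section{Introduction and main theorem}\label{intro}

A random covering set consists of the points lying in infinitely many members of a sequence of randomly placed sets. The classical example is given by independent, uniformly distributed arcs of lengths $l_n$ on the circle. Dvoretzky \cite{Dv} asked when every point is covered, and Shepp \cite{Sh} found the answer. If $\sum_n l_n<\infty$, the covering set is Lebesgue null and one asks for its dimension. By the work of Fan and Wu \cite{FW} and Durand \cite{Du}, its Hausdorff dimension is almost surely $\inf\{t:\sum_n l_n^t<\infty\}$.

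In higher dimensions the shapes of the sets matter. Rectangle-like subsets of the torus were treated in \cite{JJKLS}. For arbitrary open sets, Persson \cite{Pe} obtained a lower bound in terms of
\[
g_t(F):=\frac{\L(F)^2}{I_t(F)},\quad\text{where}\quad
I_t(F):=\iint_{F\times F}|z-w|^{-t}\,dz\,dw
\]
and $\L$ is the Lebesgue measure. Feng, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Suomala \cite{FJJS} then found the exact formula. They allowed measurable generating sets, nonlinear motions and non-uniform distributions, and they also determined the packing dimension. The aim of this note is to simplify the proof of their theorem.

To state it, let $U,V\subset\R^d$ be open. Consider a $C^1$-map $f\colon U\times V\to\R^d$ whose partial maps $f(\cdot,y)$ and $f(x,\cdot)$ are all diffeomorphisms onto their images. Their derivatives $D_1f$ and $D_2f$ are assumed to satisfy
\begin{equation}\label{bound}
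\Vert D_if(x,y)\Vert,\ \Vert(D_if(x,y))^{-1}\Vert\le C_u
\end{equation}
on $U\times V$ for $i=1,2$ and some constant $C_u$. Fix a Radon probability measure $\sigma$ on $U$ with a non-zero absolutely continuous part, and let $\P$ be the completion of $\sigma^\N$. For $\x=(x_n)_{n\in\N}\in U^\N$ and a sequence $\bA=(A_n)_{n\in\N}$ of subsets of $V$, put
\[
\bE(\x,\bA):=\limsup_{n\to\infty}f(x_n,A_n).
\]
We measure the size of a set $A$ by its Hausdorff content $\CH^t_\infty(A)$, which is the infimum of $\sum_i(\diam F_i)^t$ over countable covers $(F_i)$ of $A$, and by
\[
G_t(A):=\sup\{g_t(F):F\subset A\text{ is Lebesgue measurable and }\L(F)>0\}.
\]
The corresponding critical exponents are
\begin{align*}
t_0(\bA)&:=\inf\Bigl\{0\le t\le d:\sum_{n=1}^\infty\CH^t_\infty(A_n)<\infty\Bigr\},\\
s_0(\bA)&:=\sup\Bigl\{0\le s\le d:\sum_{n=1}^\infty G_s(A_n)=\infty\Bigr\}.
\end{align*}
Here $\inf\emptyset=d$ and $\sup\emptyset=0$. A measurable set $A$ has \emph{positive Lebesgue density} if $\liminf_{r\to0}r^{-d}\L(A\cap B(y,r))>0$ for every $y\in A$, where $B(y,r)$ is the open ball.

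\begin{theorem}[{\cite[Theorem 1.1]{FJJS}}]\label{main}
Let $\bA=(A_n)_{n\in\N}$ be a sequence of non-empty subsets of a compact set $\Delta\subset V$.
\begin{itemize}
\item[(a)] For every $\x\in U^\N$, we have $\dimH\bE(\x,\bA)\le t_0(\bA)$.
\item[(b)] If the sets $A_n$ are Lebesgue measurable, then $\dimH\bE(\x,\bA)\ge s_0(\bA)$ almost surely.
\item[(c)] If they are Lebesgue measurable and have positive Lebesgue density, then $\dimH\bE(\x,\bA)=s_0(\bA)=t_0(\bA)$ almost surely.
\item[(d)] If they are Lebesgue measurable and infinitely many of them have positive measure, then $\dimp\bE(\x,\bA)=d$ almost surely.
\end{itemize}
\end{theorem}

The version for manifolds, in which all quantities refer to the Riemann distance and volume, follows by passing to charts.

\begin{corollary}[{\cite[Corollary 1.2]{FJJS}}]\label{corollary}
Theorem~\ref{main} remains true when $U$, $V$ and the target $\R^d$ are replaced by $d$-dimensional Riemann manifolds, and the partial maps of $f$ are only required to be local diffeomorphisms satisfying \eqref{bound}.
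\end{corollary}

The difficulty is that the sets $A_n$ may have empty interior. In \cite{FJJS}, part (b) is proved through a theory of minimal regular energy and a conditioned random mass distribution. Part (d) has a separate recursive construction, and part (c) rests on the simultaneous approximation of a measure and its energy.

Shorter arguments have since been found for \emph{open} sets translated according to the Haar measure of a unimodular group. Eriksson-Bique \cite{EB} derives the dimension formula in that case from a mass transference principle. Closest to the present note is the proof of Ekstr\"om, J\"arvenp\"a\"a and J\"arvenp\"a\"a \cite[Theorem 1.3 and Lemma 1.4]{EJJ}. They average random densities over long blocks of indices, with weights inversely proportional to the energies as in \cite{Pe,FJJS}, and multiply a sparse sequence of these averages. We borrow that scheme. Products of independent random weights are also the subject of Kahane's theory \cite{Ka}.

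The simplification has three sources.
\begin{itemize}
\item[(1)] We choose the factors of the product deterministically, track only its expected mass and expected energy, and normalise each factor by a weak limit of the expected densities. The generating sets then need not shrink, the densities need not be continuous, and no almost sure convergence has to be proved. The same normalisation takes care of $f$ and $\sigma$.
\item[(2)] The argument works for a general kernel. Riesz kernels give (b), and a step function adapted to $\bA$ gives (d).
\item[(3)] For (c) we do not approximate energies. We spread a Frostman measure over $A_n$ at a single scale, and the gap between two exponents absorbs the density constant.
\end{itemize}

Section~\ref{auxiliary} lists the textbook facts that we use and contains two elementary lemmas. Part (a) and the comparison of $t_0$ with $s_0$ are in Section~\ref{upper}. The main estimate and part (b) are in Section~\ref{lower}, part (d) is in Section~\ref{packing}, and Corollary~\ref{corollary} is deduced in Section~\ref{final}.

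\section{Auxiliary results}\label{auxiliary}

We need three standard facts about dimensions in $\R^d$; see \cite[Theorems 8.7, 8.8 and 5.11]{Mat}. Let $s>0$.
\begin{itemize}
\item[(F1)] If a compact set $K$ carries a Borel probability measure $\mu$ such that $\iint|z-w|^{-s}\,d\mu(z)d\mu(w)<\infty$, then $\dimH K\ge s$.
\item[(F2)] (Frostman's lemma) A bounded Borel set $D$ carries a Borel measure $\mu$ such that $\mu(B(y,r))\le r^s$ for all balls and $\mu(D)\ge c_d\CH^s_\infty(D)$, where $c_d>0$ depends only on $d$.
\item[(F3)] The packing dimension of a set is the infimum of $\sup_i\dimbu F_i$ over its countable covers by compact sets $F_i$, where $\dimbu$ is the upper box counting dimension.
\end{itemize}

The first lemma extracts what we need from the assumptions on $\sigma$ and $f$.

\begin{lemma}\label{setup}
There are a compact set $X\subset U$ with $\sigma(X)>0$ and constants $M,c>0$ such that
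\begin{align}
\sigma(\{x\in X:f(x,y)\in B\})&\le M\L(B),\label{spread}\\
|f(x,y)-f(x,y')|&\ge c|y-y'|\label{expand}
\end{align}
for all Borel sets $B\subset\R^d$, all $y,y'\in\Delta$ and, in \eqref{expand}, all $x\in X$.
\end{lemma}

\begin{proof}
The Lebesgue decomposition and inner regularity give a compact set $X$ with $\sigma(X)>0$ on which $\sigma$ is at most a constant multiple of $\L$. The change of variables $z=f(x,y)$ with $y$ fixed, together with \eqref{bound}, yields \eqref{spread}.

If \eqref{expand} fails for every $c>0$, there are $x_i\in X$ and distinct $y_i,y_i'\in\Delta$ with
\[
\frac{f(x_i,y_i)-f(x_i,y_i')}{|y_i-y_i'|}\to0.
\]
By compactness, we may assume that $x_i\to x$, $y_i\to y$, $y_i'\to y'$ and $(y_i-y_i')/|y_i-y_i'|\to v$. Then $f(x,y)=f(x,y')$, so $y=y'$. As $f$ is $C^1$, the quotients above tend to $D_2f(x,y)v\ne0$, a contradiction.
\end{proof}

Replacing $f$ by $c^{-1}f$ dilates $\bE(\x,\bA)$ and alters $C_u$ and $M$, but it changes no dimensions. \emph{From now on we fix $X$ and assume that \eqref{expand} holds with $c=1$.}

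The following form of the zero-one law saves us from checking measurability.

\begin{lemma}\label{zeroone}
Suppose that $\Omega\subset U^\N$ is invariant under changes of finitely many coordinates and contains a Borel set of positive probability. Then $\P(\Omega)=1$.
\end{lemma}

\begin{proof}
By inner regularity, $\Omega$ contains a compact set $\Lambda$ with $\P(\Lambda)>0$. Let $\theta$ be the left shift. The sets $\theta^{-n}(\theta^n\Lambda)$ are closed, increase with $n$ and lie between $\Lambda$ and $\Omega$. Their union is a Borel tail event, so it has probability one by Kolmogorov's zero-one law.
\end{proof}

\section{Upper bound for Hausdorff dimension}\label{upper}

This section is deterministic. Part (a) is the usual covering argument.

\begin{proof}[Proof of Theorem~\ref{main}.(a)]
Suppose that $\sum_n\CH^t_\infty(A_n)<\infty$. Then $t>0$, as the sets $A_n$ are non-empty. Take $\e>0$ so small that $B(y,\e)\subset V$ for all $y\in\Delta$. For $N$ large, the sets $A_n$, $n\ge N$, have covers $(F_{n,i})_i$ by subsets of $\Delta$ with $\sum_{n\ge N}\sum_i(\diam F_{n,i})^t<\e^t$. In particular, $\diam F_{n,i}<\e$, so \eqref{bound} gives $\diam f(x_n,F_{n,i})\le C_u\diam F_{n,i}$. These images cover $\bE(\x,\bA)$. Letting $\e\to0$, we get $\CH^t(\bE(\x,\bA))=0$.
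\end{proof}

The next inequality is \cite[Lemma 3.10]{FJJS}. As in that paper, we move the mass of a Frostman measure into balls centred at a separated set, but a crude estimate at one scale turns out to be enough.

\begin{lemma}\label{content}
Let $0<t<s<d$. There is a constant $C=C(d,s,t,\Delta)$ such that $\CH^s_\infty(A)\le CG_t(A)$ for every Lebesgue measurable set $A\subset\Delta$ with positive Lebesgue density.
\end{lemma}

\begin{proof}
We may assume that $\CH^s_\infty(A)>0$. The compact sets
\[
D_r:=\{y\in\Delta:\L(A\cap B(y,\rho))\ge\rho^{d+s-t}\text{ for all }0<\rho\le r\}
\]
increase to a Borel set $D$ as $r\downarrow0$. Since $s>t$, the density assumption gives $A\subset D$. Let $\mu$ be the measure on $D$ given by (F2), and fix $r$ with $\mu(D_r)\ge\frac12c_d\CH^s_\infty(A)$. For every $z\in\R^d$,
\begin{equation}\label{potential}
\int|z-y|^{-t}\,d\mu(y)=\int_0^\infty\mu(B(z,u^{-1/t}))\,du
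\le(\diam\Delta)^s+\frac t{s-t}.
\end{equation}

Choose a maximal $2r$-separated set $\{y_i\}\subset D_r$, and partition $D_r$ into Borel sets $P_i\subset B(y_i,2r)$. With $\lambda:=2^{-s}r^{d-t}$, we have
\[
\lambda\mu(P_i)\le r^{d+s-t}\le\L(A\cap B(y_i,r)).
\]
Hence there are measurable sets $F_i\subset A\cap B(y_i,r)$ with $\L(F_i)=\lambda\mu(P_i)$. They are disjoint, so their union $F$ has measure $\lambda\mu(D_r)$.

If $w\in F_i$, $y\in P_i$ and $|z-w|\ge r$, then $|z-y|\le|z-w|+3r\le4|z-w|$. Therefore, for every $z\in\R^d$,
\[
\int_F|z-w|^{-t}\,dw\le\int_{B(z,r)}|z-w|^{-t}\,dw
+4^t\lambda\int|z-y|^{-t}\,d\mu(y)\le C'\lambda,
\]
where $C'=C'(d,s,t,\Delta)$. Here we used \eqref{potential} and the fact that the integral over $B(z,r)$ is a constant multiple of $r^{d-t}$. Thus $I_t(F)\le C'\lambda\L(F)$, and
\[
G_t(A)\ge g_t(F)\ge\frac{\L(F)}{C'\lambda}=\frac{\mu(D_r)}{C'}
\ge\frac{c_d}{2C'}\CH^s_\infty(A).\qedhere
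\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.(c)]
If $0<t<s<t_0(\bA)$, then $\sum_n\CH^s_\infty(A_n)=\infty$, and so $\sum_nG_t(A_n)=\infty$ by Lemma~\ref{content}. Hence $t_0(\bA)\le s_0(\bA)$. Combine this with (a) and with (b), which is proved in the next section.
\end{proof}

\section{Lower bound for Hausdorff dimension}\label{lower}

We now construct a measure of finite energy on the random covering set. With part (d) in mind, we do this for a general kernel.

\begin{definition}\label{kernel}
A \emph{kernel} is a non-increasing, lower semi-continuous function $\kappa\colon[0,\infty[\,\to\,]0,\infty]$ such that $z\mapsto\kappa(|z|)$ is locally integrable on $\R^d$. The $\kappa$-energy of a measure $\mu$ is
\[
I_\kappa(\mu):=\iint\kappa(|z-w|)\,d\mu(z)d\mu(w).
\]
For a function $\varphi\ge0$ and a set $F$, we write $I_\kappa(\varphi):=I_\kappa(\varphi\L)$ and $I_\kappa(F):=I_\kappa(\chi_F)$, where $\chi_F$ is the characteristic function. We define $g_\kappa$ and $G_\kappa$ like $g_t$ and $G_t$, with $I_\kappa$ in place of $I_t$.
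\end{definition}

\begin{proposition}\label{key}
Let $\kappa$ be a kernel, and let $A_n\subset\Delta$ be Lebesgue measurable sets with $\sum_nG_\kappa(A_n)=\infty$. Then, almost surely, some compact subset of $\bE(\x,\bA)$ carries a Borel probability measure of finite $\kappa$-energy.
\end{proposition}

\begin{proof}
The set $\bE(\x,\bA)$ is unaffected by changing finitely many $x_n$. By Lemma~\ref{zeroone}, it suffices to find the measure for all $\x$ in a Borel set of positive probability. We write $\E$ for expectation and put $W:=f(X\times\Delta)$, which is compact.

\smallskip
{\sl Step 1. Random densities.}
Discard the indices with $\L(A_n)=0$. By inner regularity, there are compact sets $K_n\subset A_n$ of positive measure such that the numbers $a_n:=g_\kappa(K_n)\in\,]0,\infty[$ have infinite sum. Define
\[
p_n(z):=\frac{\chi_X(x_n)\,\chi_{f(x_n,K_n)}(z)}{\L(K_n)}.
\]
This is a bounded Borel function of $(x_n,z)$ which vanishes for $z\notin W$. There is a constant $C$, independent of $n$ and $\x$, such that
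\begin{equation}\label{three}
\E p_n\le C\quad\L\text{-a.e.},\qquad
\int\E p_n\,d\L\ge\frac1C,\qquad
I_\kappa(p_n)\le\frac C{a_n}.
\end{equation}
To see this, substitute $z=f(x_n,y)$, whose Jacobian lies between $C_u^{-d}$ and $C_u^d$. For every Borel set $B$, Fubini's theorem and \eqref{spread} give
\[
\int_B\E p_n\,d\L\le\frac{C_u^d}{\L(K_n)}\int_{K_n}\sigma(\{x\in X:f(x,y)\in B\})\,dy
\le C_u^dM\L(B),
\]
and similarly $\int\E p_n\,d\L\ge C_u^{-d}\sigma(X)$. For $x_n\in X$, the map $f(x_n,\cdot)$ does not decrease distances in $K_n$, by \eqref{expand}. As $\kappa$ is non-increasing, substituting in both variables gives $I_\kappa(p_n)\le C_u^{2d}I_\kappa(K_n)/\L(K_n)^2=C_u^{2d}/a_n$.

\smallskip
{\sl Step 2. Averaging and normalising.}
Choose disjoint finite sets of indices $J_1,J_2,\dots$ with $\gamma_j:=\sum_{n\in J_j}a_n\ge j$, and set
\[
S_j:=\frac1{\gamma_j}\sum_{n\in J_j}a_np_n.
\]
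By \eqref{three}, the functions $\E S_j$ are bounded in $L^\infty(W)$ and have integrals at least $1/C$. After passing to a subsequence, they converge weak-star to a Borel function $m\in L^\infty(W)$ with positive integral. Fix $\eta>0$ such that $Z:=\{z\in W:m(z)\ge\eta\}$ has positive measure. On $Z$, define
\[
Q_j:=S_j/m\quad\text{and}\quad q_j:=\E Q_j.
\]
Then $(q_j)$ is bounded in $L^\infty(Z)$ and tends weak-star to $1$. Consequently,
\begin{equation}\label{tensor}
\iint_{Z\times Z}v(z,w)q_j(z)q_j(w)\,dz\,dw\to\iint_{Z\times Z}v(z,w)\,dz\,dw
\end{equation}
for all $v\in L^1(Z\times Z)$. Indeed, this is clear for products $v_1(z)v_2(w)$, and these span a dense subspace.

\smallskip
{\sl Step 3. Multiplying.}
Let $\varphi\ge0$ be a bounded Borel function of $(\x,z)\in U^\N\times Z$ which involves only finitely many $x_n$. For large $j$, the random functions $\varphi$ and $Q_j$ are independent, so
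\begin{equation}\label{mass}
\E\int_Z\varphi Q_j\,d\L=\int_Z(\E\varphi)q_j\,d\L\to\E\int_Z\varphi\,d\L.
\end{equation}
Since the functions $p_n$ are independent and non-negative, expanding the product gives, for $z,w\in Z$,
\[
\E\bigl(Q_j(z)Q_j(w)\bigr)\le q_j(z)q_j(w)
+\frac1{\eta^2\gamma_j^2}\sum_{n\in J_j}a_n^2\,\E\bigl(p_n(z)p_n(w)\bigr).
\]
Multiply this by the integrable function $v(z,w):=\kappa(|z-w|)\E(\varphi(z)\varphi(w))$ and integrate over $Z\times Z$. For large $j$, the left-hand side becomes $\E I_\kappa(\varphi Q_j)$. The first term on the right tends to $\E I_\kappa(\varphi)$ by \eqref{tensor}. By \eqref{three}, the second is at most
\[
\frac{(\sup\varphi)^2}{\eta^2\gamma_j^2}\sum_{n\in J_j}a_n^2\,\frac C{a_n}
=\frac{C(\sup\varphi)^2}{\eta^2\gamma_j},
\]
which tends to zero. Hence
\begin{equation}\label{energy}
\limsup_{j\to\infty}\E I_\kappa(\varphi Q_j)\le\E I_\kappa(\varphi).
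\end{equation}

Start from $\varphi_0:=1$ on $Z$. Using \eqref{mass} and \eqref{energy} with $\varphi=\varphi_{k-1}$, choose deterministic indices $j_1<j_2<\cdots$ one at a time so that the products $\varphi_k:=Q_{j_1}\cdots Q_{j_k}$ retain the strict inequalities
\begin{equation}\label{moments}
\E\int_Z\varphi_k\,d\L>\tfrac12\L(Z)\quad\text{and}\quad
\E I_\kappa(\varphi_k)<2I_\kappa(Z).
\end{equation}

\smallskip
{\sl Step 4. Passing to the limit.}
Let $Y_k:=(\int_Z\varphi_k\,d\L)^2/I_\kappa(\varphi_k)$, with $0/0:=0$. Then $0\le Y_k\le1/\kappa(\diam W)$, and the Cauchy--Schwarz inequality gives
\[
\Bigl(\E\int_Z\varphi_k\,d\L\Bigr)^2\le\E Y_k\cdot\E I_\kappa(\varphi_k).
\]
By the reverse Fatou lemma and \eqref{moments},
\[
\E\limsup_{k\to\infty}Y_k\ge\limsup_{k\to\infty}\E Y_k\ge\frac{\L(Z)^2}{8I_\kappa(Z)}>0.
\]
Thus the Borel set $\{\limsup_kY_k>0\}$ has positive probability. Fix $\x$ in this set. When $Y_k>0$, the probability measure $\mu_k$ proportional to $\varphi_k\L|_Z$ has energy $1/Y_k$. Along a subsequence these energies are bounded and the measures $\mu_k$ converge weakly to a probability measure $\mu$ on $W$. Since $\kappa$ is non-negative and lower semi-continuous, $I_\kappa(\mu)<\infty$.

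For $k\ge i$, the measure $\mu_k$ is carried by the compact set $T_i:=\bigcup_{n\in J_{j_i}}f(x_n,K_n)$. Hence $\mu$ is carried by $\bigcap_iT_i$. This compact set lies in $\bE(\x,\bA)$ because the sets $J_j$ are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.(b)]
We may assume that $s_0(\bA)>0$. Let $0<s<s_0(\bA)$, and choose $s'\in\,]s,d]$ with $\sum_nG_{s'}(A_n)=\infty$. Since $I_s(F)\le(\diam\Delta)^{s'-s}I_{s'}(F)$ for $F\subset\Delta$, also $\sum_nG_s(A_n)=\infty$. As $s<d$, the function $\kappa(r)=r^{-s}$ is a kernel. Proposition~\ref{key} and (F1) give $\dimH\bE(\x,\bA)\ge s$ almost surely. Now let $s$ increase to $s_0(\bA)$ along a sequence.
\end{proof}

\section{Packing dimension of random covering sets}\label{packing}

Packing dimension can be detected along a very sparse sequence of scales. We therefore apply Proposition~\ref{key} to a kernel which is nearly $r^{-d}$ at such scales and constant between them.

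\begin{proof}[Proof of Theorem~\ref{main}.(d)]
Put $\e_0:=1$. For $k\ge1$, we define $\e_k$ and $r_k:=\e_k^k$ recursively. Given the earlier terms, let $b_k:=1+\sum_{j=1}^{k-1}\e_jr_j^{-d}$, and choose $0<\e_k\le\frac12\e_{k-1}$ so small that
\begin{equation}\label{many}
\L(A_n)\ge\e_k\quad\text{for at least }kb_k\text{ indices }n.
\end{equation}
This is possible because infinitely many $A_n$ have positive measure. Set
\[
\kappa:=1+\sum_{j=1}^\infty\e_jr_j^{-d}\chi_{[0,r_j[}.
\]
Viewed as a radial function on $\R^d$, the $j$-th summand has integral $\alpha\e_j$, where $\alpha:=\L(B(0,1))$. Thus $\kappa$ is a kernel. For the indices $n$ in \eqref{many}, splitting the sum into $j<k$ and $j\ge k$ gives
\[
I_\kappa(A_n)\le b_k\L(A_n)^2+2\alpha\e_k\L(A_n)\le(1+2\alpha)b_k\L(A_n)^2.
\]
Hence $\sum_nG_\kappa(A_n)\ge k/(1+2\alpha)$ for every $k$, and the series diverges. By Proposition~\ref{key}, almost surely a compact subset of $\bE(\x,\bA)$ carries a probability measure $\mu$ with $I_\kappa(\mu)<\infty$.

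Every countable cover of $\bE(\x,\bA)$ by compact sets has a member $F$ with $\mu(F)>0$. Let $N_k$ be the least number of balls of radius $r_k/3$ needed to cover $F$, and partition $F$ into $N_k$ Borel sets $F_i$ of diameter less than $r_k$. Since $\kappa\ge\e_kr_k^{-d}=r_k^{-d+1/k}$ on $[0,r_k[$, we have
\[
I_\kappa(\mu)\ge r_k^{-d+1/k}\sum_i\mu(F_i)^2\ge r_k^{-d+1/k}\,\frac{\mu(F)^2}{N_k}.
\]
Letting $k\to\infty$, we obtain $\dimbu F=d$. By (F3), $\dimp\bE(\x,\bA)=d$.
\end{proof}

\section{Proof of Corollary~\ref{corollary} and a remark}\label{final}

The proof of Theorem~\ref{main} is now complete, and it remains to localise it.

\begin{proof}[Proof of Corollary~\ref{corollary}]
The proof of (a) is unchanged. Fix a point $x_*$ in the support of the absolutely continuous part of $\sigma$. By the inverse function theorem, each pair $(x_*,y)$ with $y\in\Delta$ has a product neighbourhood on which $f$, read in bi-Lipschitz charts, satisfies the assumptions of Section~\ref{intro}. By compactness, there are such neighbourhoods $U_i\times V_i$, $i=1,\dots,N$, and open sets $O_i$ which cover $\Delta$ and have compact closures $\overline{O_i}\subset V_i$. The charts change $G_s$ and $\CH^s_\infty$ only by bounded factors.

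For a measurable set $F\subset\Delta$ of positive measure, some $F\cap O_i$ has at least $1/N$ of its measure, and then $g_s(F)\le N^2g_s(F\cap O_i)$. So if $\sum_nG_s(A_n)$ diverges, then so does $\sum_nG_s(A_n\cap O_i)$ for some $i$. Likewise, the hypothesis of (d) passes to $(A_n\cap O_i)_{n\in\N}$ for some $i$. Apply Sections~\ref{lower} and~\ref{packing} to that sequence, choosing $X\subset U_i$. This is legitimate because the construction involves $f(x_n,\cdot)$ only when $x_n\in X$, and Lemma~\ref{zeroone} holds for a manifold with the same proof. This proves (b) and (d).

Finally, the sets $A_n\cap O_i$ inherit positive density from $A_n$. Applying Lemma~\ref{content} to each of them gives $\CH^s_\infty(A_n)\le\sum_i\CH^s_\infty(A_n\cap O_i)\le CG_t(A_n)$ for $0<t<s<d$, with $C$ independent of $n$. Now (c) follows as before.
\end{proof}

\begin{remark}
Positive density was used only for the inclusion $A\subset D$ in the proof of Lemma~\ref{content}. Theorem~\ref{main}.(c) therefore holds under the weaker assumption that
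\[
\lim_{r\to0}\frac{\log\L(A_n\cap B(y,r))}{\log r}=d
\quad\text{for all }n\in\N\text{ and }y\in A_n.
\]
\end{remark}

\end{document}
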